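\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{\bf Crossing One Half: The Correlation Gap for Matchings in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ be a fractional matching of a simple graph with nonnegative weights $w$, and let $G$ contain each edge $e$ independently with probability $x_e$. The correlation gap for matchings is the infimum of
\[
\frac{\E_G[\nu_w(G)]}{\sum_e w_ex_e},
\]
where $\nu_w(G)$ is the maximum weight of a matching in $G$. It equals the best guarantee of a contention resolution scheme. For general graphs it was known to lie between $0.474$ and the Karp--Sipser constant $0.544\ldots$

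We show that it is at least $0.52$. This exceeds what is possible for monotone schemes ($0.476$), for random-order schemes ($1/2$), and for sequential schemes that choose their own order ($0.510$). We also show that the Karp--Sipser constant cannot be attained if parallel edges are allowed. The main tool is an inequality for arbitrary weighted graphs that bounds the maximum matching by local terms, with an explicit correction for each odd cycle.
\end{abstract}

\section{Introduction}
Let $V$ be a finite set, let $x\in[0,1]^{\binom V2}$, and let $w\in\mathbb R_{\ge0}^{\binom V2}$. Write $\mathcal D_x$ for the distribution of the random graph in which each pair $uv$ is an edge independently with probability $x_{uv}$. Write $\nu_w(G)$ for the maximum weight of a matching in $G$. Every point of the matching polytope satisfies the degree constraints
\begin{equation}\label{eq:deg}
\sum_{v}x_{uv}\le1\qquad\text{for all }u\in V.
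\end{equation}
Guruganesh and Lee~\cite{GL} studied the largest $\kappa$ such that $\E_{G\sim\mathcal D_x}[\nu_w(G)]\ge\kappa\sum w_{uv}x_{uv}$ for all $w$ and all $x$ in the matching polytope. They proved $\kappa\ge0.4323$. The best bound to date is $\kappa\ge0.474$, by MacRury, Ma and Grammel~\cite{MMG}. In the other direction, the theorem of Karp and Sipser~\cite{KS} on $G_{n,1/n}$ gives
\[
\kappa\le\gamma:=2-2\omega-\omega^2=0.54406\ldots,\qquad\text{where }\omega=e^{-\omega}.
\]
Our main theorem closes about two thirds of this gap. It needs only the degree constraints.

\begin{thm}\label{thm:main}
Let $x\in[0,1]^{\binom V2}$ satisfy~\eqref{eq:deg}. Then for every $w\in\mathbb R_{\ge0}^{\binom V2}$,
\[
\E_{G\sim\mathcal D_x}[\nu_w(G)]\ge0.52\sum_{uv\in\binom V2}w_{uv}x_{uv}.
\]
\end{thm}

Nuti and Vondr\'ak~\cite{NV} proved a bound of $\gamma-o(1)$ for simple graphs as $\|x\|_\infty\to0$, and asked whether $\gamma$ is always attainable. They noted that the answer would follow from the same bound for multigraphs, by splitting each edge into many small copies. Our second theorem shows that this extension is false. It also shows that Theorem~\ref{thm:main} depends on the graph being simple.

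\begin{thm}\label{thm:multi}
Suppose that parallel edges are allowed and are sampled independently. With unit weights and $\|x\|_\infty$ arbitrarily small, the ratio $\E[\nu_w(G)]/\sum_ex_e$ can be less than $0.5435<\gamma$ for $x$ in the matching polytope, and less than $0.518$ for $x$ satisfying the degree constraints.
\end{thm}

We do not determine $\kappa$. Whether $\kappa=\gamma$ for simple graphs remains open.

\subsection{Applications and Related Work}
\paragraph{Contention Resolution Schemes and Correlation Gap.}
A \emph{$c$-balanced contention resolution scheme} for $x$ is a randomized rule that, given $G\sim\mathcal D_x$, returns a matching of $G$ containing each pair $uv$ with probability at least $cx_{uv}$. Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ} introduced these schemes and showed that they are dual to the correlation gap. Their argument gives the following.

\begin{cor}\label{cor:crs}
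Every $x\in[0,1]^{\binom V2}$ satisfying~\eqref{eq:deg} has a $0.52$-balanced contention resolution scheme.
\end{cor}
\begin{proof}
The vectors of selection probabilities of all rules form a polytope. If none of them dominates $0.52x$, then a separating hyperplane gives weights $w\ge0$ that contradict Theorem~\ref{thm:main}.
\end{proof}

The bound of~\cite{GL} for general graphs was raised to $0.4326$ in~\cite{BZ}, to $0.45$ in~\cite{PRSW}, and to $0.474$ in~\cite{MMG}. The first of these schemes is monotone, and the other two process the edges in random order. Neither kind of scheme can reach Corollary~\ref{cor:crs}. Already on bipartite graphs, monotone schemes are limited to about $0.476$~\cite{BZ} and random-order schemes to $1/2$~\cite{MMG}. Sequential schemes that choose the order adaptively are limited to $1-\ln(2-1/e)\approx0.510$~\cite{MMN}. So for general graphs and unrestricted $x$, offline contention resolution is strictly stronger than all three. For bipartite graphs, the first two separations follow from the $0.509$-balanced scheme of~\cite{NV}.

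\paragraph{Maximum Matching of Random Graphs.}
Karp and Sipser~\cite{KS} analyzed sparse random graphs by repeatedly matching leaves. The weighted counterpart is the cavity recursion~\eqref{eq:cavity} below, which was used by Aldous~\cite{Al} and by Gamarnik, Nowicki and Swirszcz~\cite{GNS}. These analyses pass to a limiting tree, as does the asymptotic result of~\cite{NV}. Corrections due to cycles have been studied by physics methods in~\cite{PPS}. For an arbitrary $x$, short cycles occur with constant probability, and we have to bound their effect in the finite graph.

\subsection{Organization}
Section~\ref{sec:tech} describes the framework and states three estimates. They are proved in Sections~\ref{sec:det}, \ref{sec:vertex} and~\ref{sec:cycles}. Section~\ref{sec:final} combines them to prove Theorem~\ref{thm:main}, and Section~\ref{sec:multi} proves Theorem~\ref{thm:multi}. Numerical evaluation is used only for explicit functions of one variable and their integrals.

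\section{Techniques for General Graphs}\label{sec:tech}
We build on three ideas from~\cite{GL}. The value of the optimal matching is distributed locally to the edges. Edges with large $x$ have value to spare. The probabilities are scaled by a parameter $t$, as in~\cite{CVZ}, and a differential inequality in $t$ is integrated. In our scheme the spare value of the large edges pays for the odd cycles.

\paragraph{Normalization.}
Take two copies of the instance, and join the two copies of each vertex $u$ by a pair of weight $0$ and probability $1-\sum_vx_{uv}$. This doubles both sides of Theorem~\ref{thm:main}, so we may assume equality in~\eqref{eq:deg}.

From now on we distinguish pairs from edges. A pair with $0<x_{uv}\le1/2$ gives one edge, of \emph{mass} $x_{uv}$. A pair with $x_{uv}>1/2$ gives two parallel edges, of masses $1/2$ and $x_{uv}-1/2$. Each edge $e$ inherits the weight of its pair, and its mass is denoted by $y_e\le1/2$. Let $G_t$ contain each edge independently with probability $ty_e$. Write $\nu=\nu_w$ and $z^+=\max(z,0)$, and put
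\[
\phi(t):=\E[\nu(G_t)],\qquad m_u(s):=\sum_{v:\,w_{uv}>s}x_{uv}.
\]
The vertices $u,v$ are adjacent in $G_1$ with probability at most $x_{uv}$. So it suffices to bound $\phi(1)$ from below.

\paragraph{Offers and Prices.}
Let $G$ be a weighted multigraph. Put $p_u(G):=\nu(G)-\nu(G-u)$. The \emph{offer} of an edge $e=uv$ to $u$ is $o_{u,e}:=w_e-p_v(G-u)$. It does not depend on which edges at $u$ are present. Considering how $u$ is matched gives
\begin{equation}\label{eq:cavity}
p_u(G)=\max_{e\in G,\ e\ni u}o_{u,e}^+ .
\end{equation}
Let $r_u$ be the second largest of the numbers on the right. Missing numbers count as $0$. Given a \emph{price} $\alpha_e$ for each edge, define the \emph{surplus} of $u$ by
\[
\sigma_u(G):=p_u(G)+\tfrac13r_u-\sum_{e\in G,\ e\ni u}\alpha_e\Big(o_{u,e}^++\min\big(w_e,p_u(G-e)\big)\Big).
\]

Cycles have length at least $3$ and are directed, so each undirected cycle is counted twice. Let $C$ have vertices $v_0,\dots,v_{k-1}$ and edges $e_i=v_iv_{i+1}$, with indices modulo $k$. A \emph{leaf} of $C$ is an isolated vertex of $G-V(C)$. Let $s_i$ be the largest weight of an edge from $v_i$ to a leaf, or $0$ if there is none. Define
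\[
\Gamma(C):=\min_i\,(w_{e_i}-s_i)^+,\qquad D(G):=\sum_{e\in G}\big(\nu(G)-\nu(G-e)\big).
\]
The first estimate involves no randomness.

\begin{thm}\label{thm:det}
Suppose that $\frac13\le\alpha_e\le\alpha^*$ for all $e$, and let $a:=\alpha^*+(\alpha^*-\frac23)^+$. Then
\[
\tfrac43\nu(G)+\tfrac23D(G)\ge2\sum_{e\in G}\alpha_ew_e+\sum_u\sigma_u(G)-a\sum_{\text{odd cycles }C\subseteq G}\frac{|C|+1}{2}\,\Gamma(C).
\]
\end{thm}

For $G_t$, with $0<t\le1$, we use the prices
\begin{equation}\label{eq:prices}
\alpha_e:=\alpha+by_e\Big(1+\frac{ty_e}5\Big),\qquad
\alpha:=\frac{4-(4+t)e^{-t}}{3t(2-e^{-t})},\qquad
b:=\frac{t\big(2+t+3\alpha(2-t)\big)}{6(2e^t-1)}.
\end{equation}
We take $\alpha^*=\alpha+d$, where $d:=\frac b2(1+\frac t{10})$. On $(0,1]$ these explicit functions satisfy
\begin{equation}\label{eq:facts}
\alpha\ge0.44,\qquad 0<d\le0.11,\qquad(1+t)\alpha\le1-0.11t,\qquad a\le0.535/\sqrt t .
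\end{equation}
(The minima of $\alpha$ and $(1-(1+t)\alpha)/t$ are $0.441\ldots$ and $0.117\ldots$, both at $t=1$. The maximum of $d$ is about $0.100$. The maximum of $a\sqrt t$ is $0.534\ldots$, near $t=0.42$.) Put
\[
\rho:=t(1-t/2)^2\le8/27<0.3 .
\]
The other two estimates bound the expectations of the last two sums in Theorem~\ref{thm:det}.

\begin{thm}\label{thm:vertex}
With the prices~\eqref{eq:prices}, every vertex $u$ satisfies
\[
\E[\sigma_u(G_t)]\ge t\alpha(1-e^{-\rho})\sum_vx_{uv}\int_0^{w_{uv}}\big(1-m_u(s)\big)\,ds .
\]
\end{thm}

\begin{thm}\label{thm:cycles}
For every odd $k\ge3$,
\[
\E\Big[\sum_{C\subseteq G_t,\ |C|=k}\Gamma(C)\Big]\le\frac{t^k}k\sum_{(u,v)}x_{uv}^2(1-x_{uv})^{k-2}\int_0^{w_{uv}}e^{-k\rho(m_u(s)-2x_{uv})}\,ds,
\]
where the sum on the right is over ordered pairs.
\end{thm}

Thus the odd cycles cost each pair an amount of order $x_{uv}^2w_{uv}$. This is also the order of what the term $by_e$ in the price earns.

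\section{Charging Errors to Odd Cycles}\label{sec:det}
We prove Theorem~\ref{thm:det}. Both sides are continuous in the weights, so we may assume that distinct matchings have distinct weights. Let $M$ be the optimal matching of $G$, and let $M_u$ be that of $G-u$. Write $p_u=p_u(G)$.

If $M$ contains an edge $f=uz$, put $q_u:=p_u(G-z)$. If $u$ is unmatched, put $q_u:=0$; in this case $p_u=r_u=0$ as well. For every edge $e=uv$ of $G$, put $g_{u,e}:=w_e-p_v(G-e)$. In a forest we would have $g_{u,e}=o_{u,e}$ and $q_u=r_u$.

For $f=uz\in M$ we have $\nu(G)=w_f+\nu(G-u-z)$. With~\eqref{eq:cavity}, this gives
\[
o_{u,f}=p_u,\qquad w_f=p_u+q_z=p_z+q_u,\qquad \nu(G)-\nu(G-f)=p_u-r_u=p_z-r_z .
\]
Hence $g_{u,f}=w_f-r_z=p_u+q_u-r_u\ge0$. Summing over $M$ gives $2\nu(G)=\sum_u(p_u+q_u)$ and $2D(G)=\sum_u(p_u-r_u)$. Also $w_e=g_{u,e}^++\min(w_e,p_v(G-e))$ for every edge $e=uv$. Together these identities give
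\begin{equation}\label{eq:identity}
\tfrac43\nu(G)+\tfrac23D(G)=2\sum_{e\in G}\alpha_ew_e+\sum_u\sigma_u(G)-\sum_uX_u,
\end{equation}
where
\[
X_u:=\sum_{e\ni u}\alpha_e\big(g_{u,e}^+-o_{u,e}^+\big)-\tfrac23(q_u-r_u).
\]
Define the \emph{error} of $e$ at $u$ by
\[
L_{u,e}:=\begin{cases}
\big(g_{u,e}^+-o_{u,e}^+\big)^+=(q_u-r_u)^+&\text{if }e\in M,\\
\big(g_{u,e}^+-\min(o_{u,e}^+,q_u)\big)^+&\text{if }e\notin M.
\end{cases}
\]
If $r_u>0$, then $r_u$ is the offer of an edge outside $M$. So the edges outside $M$ contribute at most $\sum_{e\notin M}\alpha_eL_{u,e}-\frac13(r_u-q_u)^+$ to $X_u$. The rest of $X_u$ is $0$ if $u$ is unmatched. If $u$ is matched by $f$, the rest is
\[
(\alpha_f-\tfrac23)(q_u-r_u)\le(\alpha^*-\tfrac23)^+L_{u,f}+\tfrac13(r_u-q_u)^+ .
\]
Therefore
\begin{equation}\label{eq:X}
X_u\le\alpha^*\sum_{e\ni u,\ e\notin M}L_{u,e}+(\alpha^*-\tfrac23)^+\sum_{e\ni u,\ e\in M}L_{u,e}.
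\end{equation}
The next two lemmas show that errors arise only on odd cycles, and on few edges of each. The cycles play the role of the blossoms of Edmonds~\cite{Ed}.

\begin{lem}\label{lem:charge}
If $L_{u,e}>0$, then some odd cycle $C$ enters $u$ through $e$ and satisfies $L_{u,e}\le\Gamma(C)$.
\end{lem}
\begin{proof}
Let $e=uv$, $g=g_{u,e}$ and $o=o_{u,e}$. Once $C$ is found, we label it so that $v_0=u$, $v_{k-1}=v$ and $e_{k-1}=e$. Since $k$ is odd, there are reals $h_i$ with $h_i+h_{i+1}=w_{e_i}$ for all $i$. Let $W=\sum_ih_i$. The perfect matching $N_i$ of the path $C-v_i$ has weight $W-h_i$. It contains $e$ exactly when $i$ is odd.

\paragraph{Case 1: $e\in M$ or $o^+\le q_u$.}
Here $L_{u,e}=\min(g,g-o)$. The inequality $g>o$ says that
\[
\nu(G-u)+\nu(G-v)>\nu(G-e)+\nu(G-u-v).
\]
So $u$ and $v$ are the ends of one path of $M_u\sd M_v$. Otherwise, exchanging the two matchings on the component of $v$ would give matchings of $G-u-v$ and $G-e$ with the same total weight. This path has even length, and with $e$ it forms an odd cycle $C$. By uniqueness of $M_u$ and $M_v$, the symmetric difference has no other edges. Thus
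\begin{equation}\label{eq:form}
M_u=N\cup N_0,\qquad M_v=N\cup N_{k-1}
\end{equation}
for some matching $N$ of $G-V(C)$. The matching $N$ covers no leaf, so $N\cup N_i$ extends to a matching of weight $w(N)+W-h_i+s_i$. For even $i$, this bounds $\nu(G-e)$ from below. For odd $i$, it bounds $w_e+\nu(G-u-v)$ from below. Hence
\begin{align}
g&=w_e+\nu(G-v)-\nu(G-e)\le h_0+h_i-s_i&&\text{for even }i,\label{eq:g}\\
o&=w_e+\nu(G-u-v)-\nu(G-u)\ge h_0-h_i+s_i&&\text{for odd }i.\notag
\end{align}
For $0\le i\le k-2$, the bounds at $i$ and $i+1$ give $g-o\le w_{e_i}-s_i$. For $i=k-1$, the bound~\eqref{eq:g} reads $g\le w_{e_i}-s_i$. So $L_{u,e}\le\Gamma(C)$.

\paragraph{Case 2: $e\notin M$ and $o^+>q_u$.}
Here $u$ is matched by some edge $f=uz$, and $L_{u,e}=g-q_u$. We have $g=w_e+w(M_v)-w(M)$ and $q_u=\nu(G-z)-w(M)+w_f$. So $g>q_u$ says that
\begin{equation}\label{eq:case2}
\nu(G-z)<w(M_v)+w_e-w_f .
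\end{equation}
By uniqueness, $Q:=M\sd M_v$ is empty or is a path starting at $v$. It contains $f$, since otherwise $M_v-f+e$ would violate~\eqref{eq:case2}. Let $Q_1$ be the part of $Q$ from $v$ to $u$, and let $Q_2$ be the rest.

Suppose that $f\in Q_1$. Then $M\sd(Q_1+e)$ is a matching of $G$, and $(M-f)\sd Q_2$ is a matching of $G-z$. Their weights sum to $w(M)+w(M_v)+w_e-w_f$, which again violates~\eqref{eq:case2}.

So $f\in Q_2$, and $C:=Q_1+e$ is an odd cycle with $N_0\subseteq M$. Moreover $M_v=N\cup N_{k-1}$ for some matching $N$ of $G-V(C)$. Since $\nu(G-e)=\nu(G)$, the bound~\eqref{eq:g} now holds for every $i$. Replacing $N_0$ by $N_{i+1}$ in $M-f$ gives a matching of $G-z$, so $q_u\ge h_0-h_{i+1}$. Thus $g-q_u\le w_{e_i}-s_i$ for every $i$.
\end{proof}

We say that $e$ is \emph{charged} to the cycle constructed in this proof. The direction of the cycle determines $u$, so each edge is charged to a given cycle at most once.

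\begin{lem}\label{lem:count}
At most $(k+1)/2$ edges outside $M$ are charged to a cycle $C$ of length $k$.
\end{lem}
\begin{proof}
This is clear if $C$ contains $(k-1)/2$ edges of $M$, which holds whenever Case~2 produces $C$. It is also clear if no two charged edges outside $M$ are consecutive. So suppose that $e=vu$ and $e'=uv'$ are consecutive, lie outside $M$, and are both charged in Case~1. Label $C$ with $v_0=u$. We show that $N_0\subseteq M$.

By~\eqref{eq:form}, the matchings $M_v$, $M_u$ and $M_{v'}$ agree outside $C$. The matching $K:=M_v-e'=M_{v'}-e$ is optimal in $G-u-v-v'$, and it is disjoint from $N_0$. Let $T$ be the component of $u$ in $M\sd K$. It is a path starting at $u$, possibly with no edges.

If $T$ ends at $v$, then $K\sd T$ misses $v'$, so $w(K\sd T)\le w(M_{v'})=w(K)+w_e$. Then $(M\sd T)+e$ is a matching of weight at least $w(M)$, contrary to $e\notin M$. By symmetry, $T$ does not end at $v'$. Hence $K':=K\sd T$ misses both $v$ and $v'$, while $M\sd T$ misses $u$.

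Now exchange $M_u$ and $K'$ on the component of $u$ in $M_u\sd K'$. If this component ends at $v$, we obtain matchings of $G-v$ and $G-u-v'$. Their total weight is at most
\[
w(K)+w_{e'}+\nu(G-u-v')\le w(K)+w(M).
\]
The same bound holds if it ends at $v'$. In the remaining case we obtain matchings of $G$ and $G-u-v-v'$, and the bound holds again. Thus
\[
w(M_u)+w(K')\le w(M)+w(K)=w(M\sd T)+w(K'),
\]
so $M_u=M\sd T$. It follows that $N_0\subseteq M_u\sd K=(M\sd K)\setminus T$, and hence $N_0\subseteq M$.
\end{proof}

A cycle of length $k$ contains fewer than $(k+1)/2$ edges of $M$. So~\eqref{eq:X} and the two lemmas give $\sum_uX_u\le a\sum_C\frac{|C|+1}2\Gamma(C)$. With~\eqref{eq:identity}, this proves Theorem~\ref{thm:det}.

\section{The Surplus of a Vertex}\label{sec:vertex}
We prove Theorem~\ref{thm:vertex}. The main step is an inequality for independent Bernoulli variables.

\begin{lem}\label{lem:bern}
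Let $I$ be any set of edges at $u$, and put $\pi_e=ty_e$. Let $n$ be the number of edges of $I$ in $G_t$, and let $n_e$ be this number with $e$ excluded. Then
\[
H:=\Pr[n\ge1]+\tfrac13\Pr[n\ge2]-\sum_{e\ni u}\alpha_e\pi_e\big(\mathbf 1[e\in I]+\Pr[n_e\ge1]\big)\ge0 .
\]
\end{lem}
\begin{proof}
All sums and products below are over $e\in I$. Put
\[
Z=\sum\pi_e,\quad S_j=\sum\pi_e^j,\quad R=S_2+\tfrac15S_3,\quad A=\prod(1-\pi_e),\quad A_e=\frac A{1-\pi_e},\quad P=\sum\pi_e^2A_e .
\]
We first show that
\begin{equation}\label{eq:AP}
A\le e^{-Z}(1-R/2)\qquad\text{and}\qquad P\ge e^{-Z}R .
\end{equation}
We have $S_3\le S_2/2$, and $S_2^2\le ZS_3\le S_3$ by Cauchy--Schwarz. Let $\xi=S_2/2+S_3/3\le2S_2/3$. Then
\[
Ae^Z\le e^{-\xi}\le1-\xi+\xi^2/2\le1-S_2/2-S_3/9\le1-R/2 .
\]
Next, $-\ln(1-\pi)\le\pi+0.8\pi^2$ for $0\le\pi\le1/2$, so $A_ee^Z\ge1+\pi_e-0.8S_2$. Thus $Pe^Z\ge S_2+S_3-0.8S_2^2\ge R$. This proves~\eqref{eq:AP}.

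We have $\Pr[n=1]=ZA+P$. Also $\Pr[n_e\ge1]$ equals $1-A-\pi_eA_e$ for $e\in I$, and $1-A$ for $e\notin I$. With $\lambda=b/t$, the prices satisfy $\alpha_e\pi_e=\alpha\pi_e+\lambda\pi_e^2(1+\pi_e/5)$. The edges outside $I$ have total probability $t-Z$ and prices at most $\alpha+d$. Substituting these facts gives
\[
H\ge(1-A)B(Z)-(\alpha+\tfrac13)Z-2\lambda R+(\alpha-\tfrac13+\lambda)P,
\]
where $B(Z):=\frac43-\alpha t-d(t-Z)+\frac Z3$. By~\eqref{eq:facts}, we have $B\ge0.7>B'>0$ on $[0,t]$. So~\eqref{eq:AP} gives $H\ge H_1(Z)+RH_2(Z)$, where
\[
H_1(Z)=(1-e^{-Z})B(Z)-(\alpha+\tfrac13)Z,\qquad
H_2(Z)=e^{-Z}\big(\tfrac12B(Z)+\alpha-\tfrac13+\lambda\big)-2\lambda .
\]
The values of $\alpha$ and $b$ in~\eqref{eq:prices} are exactly those for which $H_1(t)=H_2(t)=0$. Since $B'<B$, the function $H_2$ is decreasing, so $H_2\ge0$ on $[0,t]$.

Finally, $H_1(0)=0$ and $H_1'(0)=1-(1+t)\alpha-dt\ge0$ by~\eqref{eq:facts}. Since $H_1''=e^{-Z}(2B'-B)$, the function $H_1$ is convex on an initial interval, possibly empty, and concave afterwards. It is nonnegative on the convex part. It is then nonnegative at both ends of the concave part, and hence on all of $[0,t]$.
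\end{proof}

We also need to know that leaves are plentiful. We use Finner's inequality~\cite{Fi}: if $f_1,\dots,f_n\ge0$ are functions of independent random variables, and each variable enters at most two of the functions, then $\E[\prod f_i]\le\prod\E[f_i^2]^{1/2}$.

\begin{lem}\label{lem:leaves}
Let $U\subseteq V$, and let $F$ be a set of edges between $U$ and $V\setminus U$ with total mass $\mu$. The probability that $G_t$ contains no edge of $F$ ending at an isolated vertex of $G_t-U$ is at most $e^{-\rho\mu}$.
\end{lem}
\begin{proof}
For $z\notin U$, let $c_z$ be the mass of $F$ at $z$. Put $\theta=-2\ln(1-t/2)\ge t$, so that $\rho=te^{-\theta}$. By convexity, $1-ty\ge e^{-\theta y}$ for $0\le y\le1/2$. Hence $z$ is isolated in $G_t-U$ with probability at least $e^{-\theta(1-c_z)}\ge e^{-\theta}e^{tc_z}$.

Let $f_z=e^{-tc_z}$ if $z$ is isolated in $G_t-U$, and let $f_z=1$ otherwise. Given $G_t-U$, the probability in question is at most $\prod_zf_z$. Each edge enters at most two of the $f_z$, and
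\[
\E[f_z^2]\le1-e^{-\theta}e^{tc_z}(1-e^{-2tc_z})=1-2e^{-\theta}\sinh(tc_z)\le e^{-2\rho c_z}.
\]
Finner's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Condition on $G_t-u$. This fixes all offers to $u$, and the edges at $u$ remain independent. For $s>0$, let $I$ be the set of edges whose offer exceeds $s$, and define $n$ and $n_e$ as in Lemma~\ref{lem:bern}. By~\eqref{eq:cavity},
\[
\sigma_u=\int_0^\infty\Big(\mathbf 1[n\ge1]+\tfrac13\mathbf 1[n\ge2]-\sum_{e\in G_t,\ e\ni u}\alpha_e\big(\mathbf 1[e\in I]+\mathbf 1[w_e>s,\ n_e\ge1]\big)\Big)ds .
\]
Edges with $w_e\le s$ are not in $I$. So the conditional expectation of the integrand is
\[
H+\Pr[n\ge1]\sum_{e\ni u:\ w_e\le s}\alpha_e\pi_e\ \ge\ t\alpha\big(1-m_u(s)\big)\Pr[n\ge1].
\]
Now remove the conditioning. An edge to an isolated vertex of $G_t-u$ offers its full weight. So Lemma~\ref{lem:leaves} with $U=\{u\}$ gives $\Pr[n\ge1]\ge1-e^{-\rho m_u(s)}\ge(1-e^{-\rho})m_u(s)$. Substituting $m_u(s)=\sum_vx_{uv}\mathbf 1[s<w_{uv}]$ in this last factor and integrating proves the theorem.
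\end{proof}

\section{Counting Odd Cycles}\label{sec:cycles}
We prove Theorem~\ref{thm:cycles}. In this section $C$ ranges over directed cyclic sequences $(v_0,\dots,v_{k-1})$ of distinct vertices. Write $x_i$ and $w_i$ for the probability and the weight of the pair $v_iv_{i+1}$. Let $\chi(C)$ be the sum of $x$ over the chords of $C$.

Mass on chords cannot produce leaves. The following lemma compensates for this, because a self-avoiding walk cannot use that mass either.

\begin{lem}\label{lem:walk}
For every odd $k\ge3$ and every function $\psi\ge0$ on ordered pairs,
\[
\sum_Ce^{0.6\chi(C)}\prod_{i=0}^{k-1}x_i\,\psi(v_i,v_{i+1})\le\frac1k\sum_{(u,v)}x_{uv}^2(1-x_{uv})^{k-2}\psi(u,v)^k .
\]
\end{lem}
\begin{proof}
We may restrict to those $C$ in which every $x_i$ is positive, and hence less than $1$. Consider the walk that always moves to an unvisited vertex, chosen with probability proportional to $x$. Let $Q_j(C)$ be the probability that this walk, started with $v_j,v_{j+1}$, visits the other vertices of $C$ in order in its next $k-2$ steps. For a fixed starting pair, these probabilities sum to at most $1$ over all $C$.

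The step from $v_i$ has probability
\[
\frac{x_i}{1-x_{i-1}-c}\ge\frac{x_i}{1-x_{i-1}}\,e^{c},
\]
where $c$ is the mass of the chords from $v_i$ to visited vertices. For each $i$, a step is taken from $v_i$ for exactly $k-2$ values of $j$. Each chord is counted for exactly $k-2$ values of $j$, namely those for which neither of its ends is visited last. Hence
\[
\prod_jQ_j(C)\ge e^{(k-2)\chi(C)}\prod_i\Big(\frac{x_i}{1-x_i}\Big)^{k-2}.
\]
By the inequality of arithmetic and geometric means,
\[
\frac1k\sum_jx_j^2(1-x_j)^{k-2}\psi(v_j,v_{j+1})^kQ_j(C)\ge e^{\frac{k-2}k\chi(C)}\prod_ix_i\,\psi(v_i,v_{i+1}).
\]
A triangle has no chords, and $\frac{k-2}k\ge0.6$ for $k\ge5$. Summing over $C$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
The expected number of cycles of $G_t$ with vertex sequence $C$ is $t^k\prod_ix_i$. They all have the same value $\Gamma(C)$, which is independent of the edges inside $V(C)$.

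Fix $\tau>0$. If $\Gamma(C)>\tau$, then for each $i$ we have $w_i>\tau$, and $v_i$ has no edge of weight above $w_i-\tau$ to a leaf. Let $F$ consist of the edges of weight above $w_i-\tau$ from $v_i$ to $V\setminus V(C)$, for all $i$. Its mass is at least
\[
\sum_i\big(m_{v_i}(w_i-\tau)-2x_i\big)-2\chi(C).
\]
Since $2\rho\le0.6$, Lemma~\ref{lem:leaves} gives $\Pr[\Gamma(C)>\tau]\le e^{0.6\chi(C)}\prod_i\psi(v_i,v_{i+1})$, where
\[
\psi(u,v)=\mathbf 1[w_{uv}>\tau]\,e^{-\rho(m_u(w_{uv}-\tau)-2x_{uv})}.
\]
Apply Lemma~\ref{lem:walk}, integrate over $\tau$, and substitute $s=w_{uv}-\tau$ in each term.
\end{proof}

\section{Weighted General Graphs}\label{sec:final}
We prove Theorem~\ref{thm:main}. Differentiating in each edge probability gives $\E[D(G_t)]=t\phi'(t)$. Also,
\[
3t\big(\tfrac43\phi+\tfrac23t\phi'\big)=2(t^2\phi)' .
\]
So we take expectations in Theorem~\ref{thm:det}, multiply by $3t$, and integrate over $[0,1]$. The integrals that arise are
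\begin{align*}
\int_0^13t^2\alpha\,dt&=0.5204\ldots,&\int_0^13t^2b\,dt&=0.1763\ldots,\\
\int_0^1\tfrac35t^3b\,dt&=0.0262\ldots,&\int_0^13t^2\alpha(1-e^{-\rho})\,dt&=0.124\ldots
\end{align*}
Theorems~\ref{thm:vertex} and~\ref{thm:cycles} and the bound $a\le0.535/\sqrt t$ then give
\begin{equation}\label{eq:final}
2\phi(1)\ge\sum_{(u,v)}x_{uv}\int_0^{w_{uv}}\Big(0.5203+\beta(x_{uv})+0.12\big(1-m_u(s)\big)-\ell\big(x_{uv},m_u(s)\big)\Big)ds .
\end{equation}
The sum is over ordered pairs with $x_{uv}>0$. Here $\beta(x):=\frac1x\sum_e(0.176y_e^2+0.026y_e^3)$, summed over the one or two edges of a pair of probability $x$, and
\[
\ell(x,m):=x\sum_{\text{odd }k\ge3}(1-x)^{k-2}J_k(m-2x),\qquad
J_k(z):=1.605\,\frac{k+1}{2k}\int_0^1t^{k+1/2}e^{-k\rho z}\,dt .
\]
For $s<w_{uv}$ we have $x_{uv}\le m_u(s)\le1$. So the next lemma shows that the integrand in~\eqref{eq:final} is at least $0.52$, which proves Theorem~\ref{thm:main}.

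\begin{lem}
If $0<x\le m\le1$, then $\ell(x,m)-0.12(1-m)\le\beta(x)+0.0003$.
\end{lem}
\begin{proof}
For $x\le1/2$ we have $\beta(x)=0.176x+0.026x^2$. For $x\ge1/2$ we have
\[
\beta(x)\ge\frac{0.04725+0.176(x-\frac12)^2}x=0.176x+\frac{0.09125}x-0.176>0.0774 .
\]
The numbers $J_k(0)=\frac{1.605(k+1)}{k(2k+3)}$ decrease in $k$. They are below $0.238$, $0.149$ and $0.108$ for $k=3,5,7$. Numerical integration gives
\[
J_3(-1)<0.545,\qquad J_3(1)<0.1045,\qquad J_5(1)<0.038,\qquad\sum_{\text{odd }k\ge7}J_k(1)<0.033 .
\]
Since $J_3$ is log-convex, the first two bounds give $J_3(z)\le0.239e^{-0.825z}$ on $[-1,1]$. Since $\rho<0.3$, we have $J_k(z-\delta)\le J_k(z)e^{0.3k\delta}$ for $\delta\ge0$. The left side of the lemma is convex in $m$, so it suffices to treat $m=1$ and $m=x$.

\paragraph{Case 1: $m=1$ and $x\le1/2$.}
The factor $(1-x)^{k-2}e^{0.6kx}$ decreases in $k$, so
\begin{align*}
\ell(x,1)/x&\le0.105(1-x)e^{1.65x}+0.038(1-x)^3e^{3x}+0.033(1-x)^5e^{4.2x}\\
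&\le0.105(1+0.65x-0.28x^2)+0.038(1-1.3x^2)+0.033(1-0.8x)\\
&\le0.176+0.042x-0.078x^2 .
\end{align*}
In the second line, the first bound comes from the Taylor series, whose later coefficients are negative. The other two follow from $(1-x)e^x\le1-x^2/2$ and $(1-x)^{0.8}\le1-0.8x$. Hence $\ell(x,1)-\beta(x)\le x^2(0.016-0.078x)<0.0002$.

\paragraph{Case 2: $m=1$ and $x\ge1/2$.}
Put $z=2x-1$. For $k\ge5$ we use $J_k(-z)\le J_k(0)e^{0.3kz}$. The terms with $k\ge7$ are bounded by a geometric series with ratio $(1-x)^2e^{0.6z}\le1/4$. Thus
\[
\ell(x,1)\le x(1-x)\Big(0.239e^{0.825z}+0.149(1-x)^2e^{1.5z}+0.144(1-x)^4e^{2.1z}\Big).
\]
The maximum of the right side on $[1/2,1]$ is $0.0771\ldots$, near $x=0.635$. This is less than $\beta(x)$.

\paragraph{Case 3: $m=x$.}
We use $J_k(-x)\le J_k(0)e^{0.3kx}$. The terms with $k\ge7$ are bounded by a geometric series with ratio $(1-x)^2e^{0.6x}\le1-x$. So $\ell(x,x)-0.12(1-x)$ is at most
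\[
(1-x)\Big(0.238xe^{0.9x}+0.149x(1-x)^2e^{1.5x}+0.108(1-x)^4e^{2.1x}-0.12\Big).
\]
On $(0,1]$ this function has maximum $0.068\ldots$, and its ratio to $x$ has maximum $0.13\ldots$ It is therefore at most $\min(0.07,\,0.14x)\le\beta(x)$.
\end{proof}

\section{Graphs with Parallel Edges}\label{sec:multi}
\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Replace each edge of $K_4$ by $N$ parallel edges of probability $1/(3N)$. This vector is the average of all perfect matchings, so it lies in the matching polytope. Its total mass is $2$. As $N\to\infty$, each pair is adjacent independently with probability tending to $p=1-e^{-1/3}$. The three perfect matchings of $K_4$ are edge-disjoint, so the ratio tends to
\[
\frac{\Pr[\nu\ge1]+\Pr[\nu=2]}2=\frac{(1-e^{-2})+1-(1-p^2)^3}2=0.5434\ldots
\]
For the second claim, replace each edge of a triangle by $N$ parallel edges of probability $1/(2N)$. The degree constraints hold, and the ratio tends to $\frac23(1-e^{-3/2})=0.5179\ldots$
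\end{proof}

\end{document}
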